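\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of two supercongruences]{A short proof of two supercongruences for truncated hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $n\geq 3$ and a prime $p\equiv 1\pmod n$, we give a short elementary proof of the congruences
$$
\sum_{k=0}^{p-1}\frac{(1-\frac1n)_k^n}{k!^n}
\equiv p^n\sum_{k=0}^{p-1}\frac{k!^n}{(1+\frac1n)_k^n}
\equiv-\Gamma_p\bigg(\frac1n\bigg)^n\pmod{p^3},
$$
where $(x)_k$ is the rising factorial and $\Gamma_p$ is Morita's $p$-adic Gamma function. They were conjectured by Deines, Fuselier, Long, Swisher and Tu, and first proved by Wang and Pan. We obtain both from the symmetry of a single sum in $2n$ variables, without differentiating $\Gamma_p$ or computing any sum weighted by harmonic numbers.
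\end{abstract}

\maketitle

\section{Introduction}

Write $(x)_0=1$ and $(x)_k=x(x+1)\cdots(x+k-1)$ for $k\geq1$. A truncated hypergeometric series is a finite sum of the form
$$
{}_{r+1}F_{r}\bigg[\begin{matrix}a_0&a_1&\ldots&a_r\\
&b_1&\ldots&b_r\end{matrix}\bigg|\,z\bigg]_{M}
:=\sum_{k=0}^M\frac{(a_0)_k(a_1)_k\cdots(a_r)_k}{(b_1)_k\cdots(b_r)_k}\cdot\frac{z^k}{k!}.
$$
Modulo powers of an odd prime $p$, such sums can often be expressed through Morita's function $\Gamma_p$ (see, e.g., \cite{DFLST,LR,PTW}). This is the continuous function from the ring $\Z_p$ of $p$-adic integers to its group of units whose values at the integers $s\geq0$ are
$$
\Gamma_p(s)=(-1)^s\prod_{\substack{0<j<s\\ p\nmid j}}j.
$$

The two theorems below were conjectured by Deines, Fuselier, Long, Swisher and Tu \cite{DFLST} and are due to Wang and Pan \cite{WP}.

\begin{theorem}\label{main}
For every integer $n\geq3$ and every prime $p\equiv1\pmod n$,
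\begin{equation}\label{first}
{}_nF_{n-1}\bigg[\begin{matrix}\frac{n-1}{n}&\frac{n-1}{n}&\ldots&\frac{n-1}{n}\\ &1&\ldots&1\end{matrix}\bigg|\,1\bigg]_{p-1}
\equiv-\Gamma_p\bigg(\frac1n\bigg)^n\pmod{p^3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
For the same $n$ and $p$,
\begin{equation}\label{second}
p^n\cdot{}_{n+1}F_{n}\bigg[\begin{matrix}1&1&\ldots&1\\
&\frac{n+1}{n}&\ldots&\frac{n+1}{n}\end{matrix}\bigg|\,1\bigg]_{p-1}
\equiv-\Gamma_p\bigg(\frac1n\bigg)^n\pmod{p^3}.
\end{equation}
\end{theorem}

Modulo $p^2$, congruence \eqref{first} was derived in \cite{DFLST} from the Karlsson--Minton formula \cite{Ka}, following an idea of Zudilin. Guo \cite{Guo} found a $q$-analogue of that result, and variants were proved in \cite{LTW}. To reach $p^3$, Wang and Pan differentiate the Karlsson--Minton formula twice, prove several congruences for sums weighted by harmonic numbers, and compare the outcome with formulas for $\Gamma_p'$ and $\Gamma_p''$. A further calculation with harmonic numbers modulo $p^2$ then takes them from \eqref{first} to \eqref{second}. We know of no other proof of either theorem for general $n$.

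The purpose of this note is to prove both theorems without those calculations. We deform the series into a sum in $2n$ variables, which is a finite difference of a polynomial, up to a constant, at certain special points. Symmetry leaves just one coefficient that could distinguish the points we need from the special ones modulo $p^3$, and comparing two special points shows that it is divisible by $p$. The result is the congruence
\begin{equation}\label{family}
\sum_{k=0}^{(n-1)(p-1)/n}\frac{\Gamma_p(z+k+1-\frac1n)^n}{\Gamma_p(z+k+1)^n}\equiv-1\pmod{p^3}
\qquad(z\in p\Z_p),
\end{equation}
whose cases $z=0$ and $z=p/n$ are Theorems \ref{main} and \ref{main2}. The only results quoted in the proof are the recurrence and the reflection formula for $\Gamma_p$.

Two of our ingredients already occur in \cite{WP}: the finite difference identity, in its Karlsson--Minton form, and the reversal of the order of summation. Symmetric perturbations of parameters were used by Long and Ramakrishna \cite{LR}. Extending a congruence from special values of the parameters by means of a Taylor expansion is the theme of Pan, Tauraso and Wang \cite{PTW}. For certain ${}_4F_3$ series, an independence of the shift like that in \eqref{family} appears in \cite[Proposition 9.1]{Bao}, where it is deduced from \cite{LTYZ}. What we add is the choice of deformation and the symmetry argument for it.

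Section 2 treats the deformed sum. Section 3 contains the proofs of \eqref{family} and Theorem \ref{main}, and Section 4 that of Theorem \ref{main2}.

\section{An auxiliary result}

From now on $n\geq3$ and $p\equiv1\pmod n$ is prime, so that $p\geq5$. Put
$$
m=\frac{p-1}{n},\qquad N=(n-1)m=p-1-m.
$$
Both $nm$ and $nN$ are even. Sums over $k+l=N$ run over nonnegative integers $k,l$. For $\bx=(x_1,\ldots,x_n)$ and $\by=(y_1,\ldots,y_n)$ in $(p\Z_p)^n$, let
$$
F(\bx,\by):=\sum_{k+l=N}\ \prod_{i=1}^n\frac{(-1)^l}{(1-x_i)_k\,(1-y_i)_l},
$$
and write $X=x_1+\cdots+x_n$ and $Y=y_1+\cdots+y_n$.

\begin{proposition}\label{key}
If $X+Y=(n-1)p$, then
\begin{equation}\label{keyeq}
F(\bx,\by)\equiv\frac1{(p-1)!^{\,n-1}}\pmod{p^3}.
\end{equation}
\end{proposition}

We first recall two classical facts. The second is a form of Wolstenholme's theorem.

\begin{lemma}\label{diff}
If $P$ is a monic polynomial of degree $N$, then
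$$
\sum_{k+l=N}\frac{(-1)^l}{k!\,l!}\,P(k)=1.
$$
\end{lemma}

\begin{proof}
With $\Delta P(t)=P(t+1)-P(t)$, the sum is $\Delta^NP(0)/N!$, and $\Delta^NP$ is the constant $N!$.
\end{proof}

\begin{lemma}\label{wol}
If $x\in p\Z_p$, then $(1-x)_{p-1}\equiv(p-1)!\pmod{p^3}$.
\end{lemma}

\begin{proof}
We have $(j-x)(p-j-x)=j(p-j)+x(x-p)$ and $p^2\mid x(x-p)$. Multiplying over $1\leq j\leq(p-1)/2$ gives
$$
\frac{(1-x)_{p-1}}{(p-1)!}\equiv1+x(x-p)\sum_{j=1}^{(p-1)/2}\frac1{j(p-j)}\pmod{p^3}.
$$
Modulo $p$, the last sum is $-\frac12\sum_{j=1}^{p-1}j^{-2}\equiv-\frac12\sum_{j=1}^{p-1}j^2\equiv0$, as $p\geq5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Call $(\bx,\by)$ \emph{special} if $x_n=y_n=0$ and $x_i+y_i=p$ for all $i<n$. At such a point, for $i<n$ and $k+l=N$, split $(1-x_i)_{p-1}$ into its first $k$, middle $m$ and last $l$ factors. The last $l$ have product $(-1)^l(1-y_i)_l$, so Lemma \ref{wol} gives
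$$
\frac{(-1)^l}{(1-x_i)_k(1-y_i)_l}=\frac{(k+1-x_i)_m}{(1-x_i)_{p-1}}\equiv\frac{(k+1-x_i)_m}{(p-1)!}\pmod{p^3}.
$$
The factor with $i=n$ is $(-1)^l/(k!\,l!)$, and $\prod_{i<n}(k+1-x_i)_m$ is a monic polynomial in $k$ of degree $N$. By Lemma \ref{diff}, \eqref{keyeq} holds at every special point.

Since $N<p$, the function $F$ is a power series in the $x_i$ and $y_i$ with coefficients in $\Z_p$. Modulo $p^3$, only its terms of total degree at most $2$ contribute. The series is symmetric in the $x_i$, and also in the $y_i$. It is moreover unchanged when $\bx$ and $\by$ are interchanged: swap $k$ and $l$, and note that $(-1)^{nk}=(-1)^{nl}$ because $nN$ is even. Its part of degree at most $2$ is therefore a $\Z_p$-linear combination of
$$
1,\qquad X+Y,\qquad XY,\qquad X^2+Y^2,\qquad Q:=\sum_{i=1}^n(x_i^2+y_i^2),
$$
where we have used $\sum_{i<j}(x_ix_j+y_iy_j)=(X^2+Y^2-Q)/2$. Thus there are a polynomial $A$ and a constant $B\in\Z_p$ such that
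\begin{equation}\label{shape}
F(\bx,\by)\equiv A(X,Y)+BQ\pmod{p^3}\qquad\text{for all }\bx,\by\in(p\Z_p)^n.
\end{equation}

Now fix $X,Y\in p\Z_p$ with $X+Y=(n-1)p$. As $n\geq3$, for each $t\in p\Z_p$ there is a special point with
$$
\bx=\Big(\frac X2+t,\ \frac X2-t,\ 0,\ldots,0\Big).
$$
Its coordinate sums are $X$ and $Y$, and its value of $Q$ is $4t^2$ plus a quantity independent of $t$. Since \eqref{keyeq} holds for both $t=0$ and $t=p$, \eqref{shape} yields $4p^2B\equiv0\pmod{p^3}$, that is, $p\mid B$. But $Q$ is always divisible by $p^2$, so the term $BQ$ drops out of \eqref{shape}. Hence $F$ has the same value modulo $p^3$ at all points with coordinate sums $X$ and $Y$. These include a special point, and \eqref{keyeq} follows.
\end{proof}

\begin{remark}
Written out, the divisibility $p\mid B$ is the congruence
$$
\sum_{k=0}^{N}\binom{m+k}{k}^n\sum_{j=1}^k\frac1{j^2}\equiv0\pmod p
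$$
found in \cite[Section 2]{WP}. The argument above needs no formula for $B$ or for $A$.
\end{remark}

\section{Proof of Theorem \ref{main}}

The recurrence and the reflection formula \cite[Chapter 7, Section 1]{Ro} state that, for $x\in\Z_p$,
\begin{equation}\label{rec}
\frac{\Gamma_p(x+1)}{\Gamma_p(x)}=\begin{cases}-x,&\text{if }x\notin p\Z_p,\\ -1,&\text{if }x\in p\Z_p,\end{cases}
\end{equation}
and
\begin{equation}\label{refl}
\Gamma_p(x)\Gamma_p(1-x)=(-1)^r,\qquad\text{where }1\leq r\leq p\text{ and }r\equiv x\pmod p.
\end{equation}
By Lemma \ref{wol}, $\Gamma_p(jp)\equiv(-(p-1)!)^j\pmod{p^3}$ for all integers $j\geq0$. So, by continuity, $\Gamma_p(x)\Gamma_p(y)\equiv\Gamma_p(x+y)\pmod{p^3}$ for all $x,y\in p\Z_p$.

Let $z\in p\Z_p$ and $y=z+p-p/n$. Then $n(y-z)=(n-1)p$, whence
\begin{equation}\label{norm}
\Gamma_p(-z)^n\,\Gamma_p(y)^n\equiv(-(p-1)!)^{n-1}\pmod{p^3}.
\end{equation}
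If $k+l=N$, then $y-l=z+k+1-\frac1n$, and \eqref{rec} and \eqref{refl} give
$$
\frac{\Gamma_p(-z)}{(1+z)_k}\cdot\frac{\Gamma_p(y)}{(1-y)_l}
=\Gamma_p(-z-k)\,\Gamma_p(y-l)
=(-1)^{k+1}\frac{\Gamma_p(z+k+1-\frac1n)}{\Gamma_p(z+k+1)}.
$$
Apply Proposition \ref{key} with all $x_i=-z$ and all $y_i=y$, and multiply by \eqref{norm}. This gives
$$
(-1)^{n(N+1)}\sum_{k=0}^N\frac{\Gamma_p(z+k+1-\frac1n)^n}{\Gamma_p(z+k+1)^n}\equiv(-1)^{n-1}\pmod{p^3},
$$
which is \eqref{family}, because $nN$ is even.

The left side of \eqref{first} is $\sum_{k=0}^{p-1}\big((1-\frac1n)_k/k!\big)^n$. For $1\leq j\leq p-1$, the number $j-\frac1n$ is divisible by $p$ exactly when $j=N+1$. So the terms with $k>N$ are divisible by $p^n$, and hence by $p^3$. For $0\leq k\leq N$, we use \eqref{rec} and then \eqref{refl} with $r=m+1$ to get
$$
\frac{(1-\frac1n)_k}{k!}
=-\frac{\Gamma_p(k+1-\frac1n)}{\Gamma_p(1-\frac1n)\,\Gamma_p(k+1)}
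=(-1)^m\,\Gamma_p\bigg(\frac1n\bigg)\frac{\Gamma_p(k+1-\frac1n)}{\Gamma_p(k+1)}.
$$
Take $n$th powers and sum over $k$. Since $nm$ is even, \eqref{first} follows from \eqref{family} with $z=0$.\qed

\section{Proof of Theorem \ref{main2}}

The left side of \eqref{second} is $\sum_{j=0}^{p-1}\big(p\cdot j!/(1+\frac1n)_j\big)^n$. Among the numbers $i+\frac1n$ with $0\leq i\leq p-1$, the only multiple of $p$ is $m+\frac1n=\frac pn$. So the terms with $j<m$ are divisible by $p^n$, and hence by $p^3$. For $j=m+k$ with $0\leq k\leq N$, \eqref{rec} gives
$$
\frac{\Gamma_p(j+1+\frac1n)}{\Gamma_p(\frac1n)}=(-1)^{j+1}\frac{(\frac1n)_{j+1}}{p/n}=(-1)^{j+1}\frac{(1+\frac1n)_j}{p}.
$$
Together with $\Gamma_p(j+1)=(-1)^{j+1}j!$, this shows that
$$
\frac{p\cdot j!}{(1+\frac1n)_j}
=\Gamma_p\bigg(\frac1n\bigg)\frac{\Gamma_p(j+1)}{\Gamma_p(j+1+\frac1n)}
=\Gamma_p\bigg(\frac1n\bigg)\frac{\Gamma_p(\frac pn+k+1-\frac1n)}{\Gamma_p(\frac pn+k+1)}.
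$$
Taking $n$th powers and summing over $k$, we obtain \eqref{second} from \eqref{family} with $z=p/n$.\qed

\end{document}
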